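\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\mR}{\mathcal R}
\newcommand{\mB}{\mathcal B}
\newcommand{\mRH}{\mathcal R\mathcal H}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[R\'enyi entropy and triangular maps]{R\'enyi entropy and triangular maps: an elementary proof of the improved decay for nonlinear diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the estimate of Carrillo and Toscani for the relative R\'enyi entropy of solutions to $v_t=\Delta v^p$ in $\R^n$. The solution is mapped, one coordinate at a time, onto the Barenblatt density of equal entropy, and the estimate follows by integration by parts on lines. Neither the concavity of the entropy power nor the theory of optimal transport is needed. The estimate was stated for $p>n/(n+2)$. We prove it for all such $p$ with $p\ge 1-1/n$, and we show that it is false for the remaining exponents, which occur only if $n\ge3$. The relative entropy tends to zero in the whole range.
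\end{abstract}

\maketitle

{\small\noindent{\bf AMS subject classification.} 35K55, 35K65, 35B40.}

\section{Introduction}

This note concerns the approach to self-similarity of the solutions of
\be\label{poro}
\frac{\partial v}{\partial t}=\Delta v^p,\qquad (x\in\R^n,\ t>0),
\ee
whose initial datum $v_0$ is a probability density. Throughout, $n\ge1$ and $p>\bar p=n/(n+2)$. For a function $f\ge0$ we write
\[
E(f)=\int_{\R^n}|x|^2f\,dx,\qquad P(f)=\int_{\R^n}f^p\,dx,\qquad
D(f)=\int_{\{f>0\}}\frac{|\nabla f^p|^2}{f}\,dx .
\]
The R\'enyi entropy of a probability density $f$ is
\[
\mR_p(f)=\frac1{1-p}\log P(f)\quad(p\ne1),\qquad \mR_1(f)=-\int_{\R^n}f\log f\,dx ,
\]
and we always assume that $E_0=E(v_0)$ and $\mR_p(v_0)$ are finite.

The profiles of the source-type solution of \eqref{poro} are the Barenblatt densities
\be\label{bar}
\left(C-\frac{p-1}{p}\,\frac{|x|^2}{2\sigma}\right)_+^{1/(p-1)},\qquad\sigma>0,
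\ee
where $C>0$ makes the mass equal to one. For $p=1$ this name will mean the centered isotropic Gaussians. These densities are the dilations of any one of them, and their second moment is finite because $p>\bar p$. We denote by $B_s$ the one with second moment $s$. The relative R\'enyi entropy of $f$ is
\[
\mRH_p(f)=\mR_p(B_{E(f)})-\mR_p(f).
\]
The main result of Carrillo and Toscani \cite[Theorem 5.1]{CT} states that $\mRH_p(v(t))$ tends to zero as $t\to\infty$, and that
\be\label{dec}
\mRH_p(v(t))\le-\frac n2\log\left[1-\left(1-\exp\left\{-\frac2n\mRH_p(v_0)\right\}\right)\frac{E_0}{E(v(t))}\right].
\ee

Although this statement matches second moments, it is easier to prove by matching entropies. Since $\mR_p(B_s)=\mR_p(B_1)+\frac n2\log s$, the Barenblatt density with the same entropy as $f$ has second moment
\be\label{S}
S(f)=\exp\left\{\frac2n\big(\mR_p(f)-\mR_p(B_1)\big)\right\},
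\quad\text{and}\quad
\mRH_p(f)=\frac n2\log\frac{E(f)}{S(f)} .
\ee
Thus, with $S_0=S(v_0)$, inequality \eqref{dec} is the same as
\be\label{gap}
E(v(t))-S(v(t))\le E_0-S_0 .
\ee
We will prove that $S$ grows at least as fast as $E$ whenever $p\ge1-1/n$. For $n\le2$ this covers every $p>\bar p$. For $n\ge3$ the statement in \cite{CT} also includes the interval $\bar p<p<1-1/n$, and there it needs a correction: we will show that \eqref{dec} is false for each such $p$, while the convergence to zero remains true.

The proof in \cite{CT} passes to a nonlocal Fokker--Planck equation and applies the isoperimetric inequality for R\'enyi entropies of Savar\'e and Toscani \cite{ST}. That inequality comes from the concavity of the entropy power. One differentiates the entropy twice along the flow, uses Bochner's identity, and identifies the limit of the rescaled Fisher information as $t\to\infty$. Dolbeault and Toscani \cite{DT1} shortened the computation. They also pointed out that the isoperimetric inequality is the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DD}, and that it cannot hold for $p<1-1/n$. In \cite{DT2} they derived improved rates by scaling, taking the sharp inequality as known.

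A second route to the sharp inequality is the transport proof of Cordero-Erausquin, Nazaret and Villani \cite{CNV}; see \cite{LYZ} for R\'enyi entropies on the line. It rests on Brenier's theorem, on McCann's almost everywhere Monge--Amp\`ere equation \cite{McC}, and on an integration by parts inequality for the Aleksandrov Laplacian of a convex function.

Our argument belongs to this second family. The chain formed by the arithmetic--geometric mean inequality, integration by parts and the Cauchy--Schwarz inequality is taken from \cite{CNV}. We apply it to the triangular map of Knothe and Rosenblatt \cite{Kn,Ro}, as Gromov did for the isoperimetric inequality \cite{Gr}. The same map was used by Rioul \cite{Ri} for Shannon's entropy power, of which $S$ is the obvious analogue. The simplification comes from two observations. First, only the derivative of the $k$-th component of the map in the $k$-th variable is needed. Hence one-variable calculus suffices, and the map can be applied to $v(t)$ itself, free boundary included, with no regularity theory for transport maps. Second, when the target has the entropy of $v(t)$, the entropy terms cancel, and what remains is exactly $dS/dt\ge dE/dt$. There is no constant to compute, no scaling to optimize, and no distinction between $p<1$ and $p>1$.

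Section \ref{sec:map} constructs the map. Section \ref{sec:flow} justifies the two standard formulas for the derivatives of the second moment and of the entropy. The estimate is then obtained for the heat equation in Section \ref{sec:linear}, and for $p\neq1$ in Section \ref{sec:nl}. The exponents below $1-1/n$ are the subject of Section \ref{sec:below}.

\section{Barenblatt densities and triangular maps}\label{sec:map}

Set $\eta=n(1-p)$, $\lambda=2-\eta>0$ and $K=P(B_1)$. By \eqref{S}, every probability density $f$ of finite entropy satisfies
\be\label{PS}
P(f)=K\,S(f)^{\eta/2}.
\ee
We first recall why $\mRH_p$ is nonnegative (cf. \cite{CHV,DD}). Consider the convex function
\[
\Phi(r)=\frac{r^p-r}{p-1}\quad(p\ne1),\qquad \Phi(r)=r\log r\quad(p=1),
\]
and let $g=B_{S(f)}$, so that $\int\Phi(f)=\int\Phi(g)$. By \eqref{bar} there are constants $a\in\R$ and $b>0$ such that $\Phi'(g)\ge a-b|x|^2$, with equality where $g>0$. Hence $\Phi(f)-\Phi(g)\ge(a-b|x|^2)(f-g)$, and integration gives
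\be\label{SE}
S(f)\le E(f).
\ee

Call a probability density $f$ \emph{regular} if it is continuous, tends to zero at infinity, and is of class $C^1$ in the open set $\Omega=\{f>0\}$.

\begin{lemma}\label{le:map}
Let $f$ be a regular density and $g$ a Barenblatt density. There is a map $T:\Omega\to\{g>0\}$, defined almost everywhere, which carries $f\,dx$ to $g\,dy$ and for which the function $J=f/g(T)$ satisfies
\be\label{key}
n\int_\Omega f^pJ^{1/n}\,dx\le\sqrt{E(g)\,D(f)} .
\ee
\end{lemma}

\begin{proof}
Let $f_k$ and $g_k$ be the marginals of $f$ and $g$ in the first $k$ variables, with $f_0=g_0=1$. For $x\in\Omega$ define $T_1,\dots,T_n$ in turn by equating conditional distribution functions:
\be\label{kn}
\int_{-\infty}^{T_k}\frac{g_k(T_1,\dots,T_{k-1},s)}{g_{k-1}(T_1,\dots,T_{k-1})}\,ds
=\int_{-\infty}^{x_k}\frac{f_k(x_1,\dots,x_{k-1},s)}{f_{k-1}(x_1,\dots,x_{k-1})}\,ds .
\ee
Here we discard the null set of $(x_1,\dots,x_{k-1})$ on which one of $f_1,\dots,f_{k-1}$ is infinite. The right-hand side is nondecreasing and absolutely continuous in $x_k$, and it lies in $(0,1)$ because $\Omega$ is open. The integrand on the left is a continuous probability density, positive on an open interval and zero elsewhere, so its primitive has a $C^1$ inverse on $(0,1)$. Therefore $T_k$ is well defined and $g_k(T_1,\dots,T_k)>0$. Moreover, on almost every line parallel to the $k$-th axis, $T_k$ is nondecreasing and locally absolutely continuous in $\Omega$.

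If $X$ has density $f$, then given $X_1,\dots,X_{k-1}$ the right-hand side of \eqref{kn} at $X$ is uniform on $(0,1)$. Thus $T_k(X)$ has the conditional density written on the left, and $T(X)$ has density $g$. Differentiate \eqref{kn} in $x_k$ and multiply the $n$ identities. The marginals cancel, leaving
\[
g(T)\prod_{k=1}^n\partial_kT_k=f,\qquad\text{whence}\qquad nJ^{1/n}\le\sum_{k=1}^n\partial_kT_k
\]
almost everywhere in $\Omega$, by the arithmetic--geometric mean inequality.

For $\varepsilon>0$ the function $h=(f^p-\varepsilon)_+$ is Lipschitz with compact support in $\Omega$. On the part in $\Omega$ of each of the lines above,
\[
\int h\,\partial_kT_k\,dx_k=-\int T_k\,\partial_kh\,dx_k\le\int|T_k|\,|\partial_kf^p|\,dx_k .
\]
Integrate in the other variables, sum over $k$, and let $\varepsilon\downarrow0$. Monotone convergence and the Cauchy--Schwarz inequality give
\[
n\int_\Omega f^pJ^{1/n}\,dx\le\int_\Omega|T|\,|\nabla f^p|\,dx\le\left(\int_\Omega|T|^2f\,dx\right)^{1/2}D(f)^{1/2},
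\]
and the last integral equals $E(g)$.
\end{proof}

\section{Second moment and R\'enyi entropy of the solution}\label{sec:flow}

We use the following basic facts on the Cauchy problem, valid for $p>(1-2/n)_+$ and hence for $p>\bar p$ \cite{DiB,HP,Va2,Va3}. For $0\le v_0\in L^1$, \emph{the solution} of \eqref{poro} is the unique nonnegative distributional solution in $C([0,\infty);L^1)$ which is bounded for $t\ge\tau$, for every $\tau>0$. Mass is conserved, ordered data give ordered solutions, and the $L^q$ norms, $q\ge1$, do not increase. The solution is uniformly continuous on $\R^n\times[\tau,\infty)$, and it is smooth there wherever it is positive.

Uniform continuity and continuity in $L^1$ force $v(x,t)\to0$ as $|x|\to\infty$, locally uniformly in $t>0$. In particular, if $v_0$ is a probability density, then $v(t)$ is regular for $t>0$.

The next two identities are well known, and formally they are immediate integrations by parts. We include the cut-off arguments to make clear that no further assumption on $v_0$ is required.

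\begin{lemma}\label{le:flow}
The functions $E(v(t))$ and $\mR_p(v(t))$ are finite and locally absolutely continuous on $[0,\infty)$, and for almost every $t$
\be\label{der}
\frac d{dt}E(v)=2nP(v),\qquad \frac d{dt}\mR_p(v)=\frac{D(v)}{P(v)} .
\ee
\end{lemma}

\begin{proof}
Let $w=1+|x|^2$ and $\phi=w\,\zeta(x/R)^k$, where $R\ge1$, $k>2$ is an integer, and $\zeta\in C_c^\infty(\R^n;[0,1])$ equals one near the origin. Then
\be\label{weak}
\frac d{dt}\int v\phi\,dx=\int v^p\Delta\phi\,dx,\qquad|\Delta\phi|\le C\zeta(x/R)^{k-2},
\ee
with $C$ independent of $R$. The first identity follows as $R\to\infty$, once $P(v(t))$ is known to be bounded on bounded intervals. If $p\ge1$, then $P(v(t))\le P(v_0)$. If $p<1$, we argue as in \cite{HP}. For $k-2\ge kp$, Young's inequality gives
\[
v^p\zeta(x/R)^{k-2}\le(v\phi)^pw^{-p}\le v\phi+w^{-p/(1-p)},
\]
and the last term is integrable because $p>\bar p$. Gronwall's lemma in \eqref{weak} bounds $\int v\phi$ independently of $R$, and the same display then bounds $P(v(t))$.

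For the second identity take $\chi_j\in C_c^\infty(0,\infty)$ with $0\le\chi_j\uparrow1$, and set
\[
\Phi_j(r)=\int_0^\infty\big[(r-s)_+-r(1-s)_+\big]\chi_j(s)\Phi''(s)\,ds .
\]
The bracket has the sign of $r-1$, and without $\chi_j$ the integral equals $\Phi(r)$. Hence $|\Phi_j|\le|\Phi|$ and $\Phi_j\to\Phi$. Also, $\Phi_j$ is Lipschitz, and for $t>0$ the function $\Phi_j(v)$ is a multiple of $v$ plus a smooth function with compact support in $x$, locally uniformly in $t$. Conservation of mass, a classical integration by parts and continuity in $L^1$ at $t=0$ give
\[
\int\Phi_j(v_0)\,dx-\int\Phi_j(v(t))\,dx=\int_0^t\!\!\int_{\{v>0\}}\chi_j(v)\frac{|\nabla v^p|^2}{v}\,dx\,ds .
\]
Both $\Phi(v_0)$ and $\Phi(v(t))$ are integrable; when $p=1$, the latter is so because $v(t)$ is bounded and has finite second moment. Letting $j\to\infty$ we find $\int\Phi(v_0)-\int\Phi(v(t))=\int_0^tD(v)\,ds$. The chain rule concludes the proof.
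\end{proof}

\section{Entropy decay in the linear case}\label{sec:linear}

Let $p=1$ and $t>0$. Apply Lemma \ref{le:map} to $f=v(t)$ and to the Gaussian $g=B_{S(f)}$. The two entropies agree, so that
\[
\int_\Omega f\log J\,dx=\int f\log f\,dx-\int g\log g\,dy=0 .
\]
Since $n(J^{1/n}-1)\ge\log J$, the left-hand side of \eqref{key} is at least $n$. We obtain Stam's inequality $S(f)D(f)\ge n^2$, and by \eqref{S} and \eqref{der}
\[
\frac{dS}{dt}=\frac2n\,SD\ge2n=\frac{dE}{dt}.
\]
Integration gives \eqref{gap}, and with it \cite[Theorem 3.1]{CT}.

\begin{theorem}\label{th:li}
Let $p=1$, and let $v_0$ be a probability density with finite second moment and finite entropy. Then \eqref{dec} holds with $E(v(t))=E_0+2nt$, and $\mRH_1(v(t))\to0$.
\end{theorem}

\section{Entropy decay for nonlinear diffusions}\label{sec:nl}

Let now $p\ne1$ and $p\ge1-1/n$. Again take $f=v(t)$ and $g=B_{S(f)}$ in Lemma \ref{le:map}. Equality of the entropies now reads
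\be\label{match}
\int_\Omega f^pJ^{1-p}\,dx=\int_\Omega f\,g(T)^{p-1}\,dx=P(g)=P(f).
\ee
The function $a\mapsto J^a$ is convex, so its difference quotient $(J^a-1)/a$ is nondecreasing. As $1/n\ge1-p$,
\be\label{conv}
n\big(J^{1/n}-1\big)\ge\frac{J^{1-p}-1}{1-p}.
\ee
By \eqref{match}, the right-hand side has integral zero against $f^p$. Hence the left-hand side of \eqref{key} is at least $nP(f)$, that is,
\be\label{iso}
S(f)\,D(f)\ge n^2P(f)^2 .
\ee
By \eqref{S} and \eqref{der}, for almost every $t$,
\be\label{main}
\frac{dS}{dt}=\frac2n\,\frac{SD}{P}\ge2nP=\frac{dE}{dt},
\ee
and integration gives \eqref{gap}.

In view of \eqref{PS}, the inequality $dS/dt\ge2nP$ also says that $S^{\lambda/2}$ grows at least at the rate $n\lambda K$. Since $\mRH_p=\frac n2\log(E/S)\le\frac n2(E-S)/S$, inequalities \eqref{gap} and \eqref{SE} yield
\be\label{rate}
0\le\mRH_p(v(t))\le\frac n2\,\frac{E_0-S_0}{\big(S_0^{\lambda/2}+n\lambda Kt\big)^{2/\lambda}} .
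\ee
This last step is equally valid for $p=1$. The main theorem is now established.

\begin{theorem}\label{th:nl}
Let $p>\bar p$ and $p\ge1-1/n$. Let $v$ be the solution of \eqref{poro} whose initial datum is a probability density with finite second moment and finite R\'enyi entropy. Then \eqref{dec} holds for all $t\ge0$, and $\mRH_p(v(t))$ tends to zero, with the bound \eqref{rate}.
\end{theorem}

The datum need not be centered.

\section{Fast diffusions below the exponent $1-1/n$}\label{sec:below}

It remains to examine $n\ge3$ and $\bar p<p<1-1/n$, or equivalently $1<\eta<2p$. Nothing in this section is needed for Theorem \ref{th:nl}. The source-type solution of mass $M$ is
\[
\mB_M(x,t)=\left(\frac{2p\lambda}{1-p}\,\frac{t}{|x|^2+A_Mt^{2/\lambda}}\right)^{1/(1-p)},
\]
where $A_M>0$ decreases with $M$. By \eqref{PS} and \eqref{der},
\[
\mB_1(t)=B_{s(t)},\qquad s(t)=(n\lambda Kt)^{2/\lambda}.
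\]

To contradict \eqref{gap} we add a light and widely spread Barenblatt profile to a concentrated one. For small $\delta>0$ define $m$ by $Km^p(m\delta)^{-\eta/2}=1$. Since $\eta<2p$, we have $m\to0$ as $\delta\to0$. Set
\[
u(t)=\mB_{1-m}(t+\delta),\qquad z_0=m\,B_{1/(m\delta)},\qquad v_0=u(0)+z_0 .
\]
Then $E(z_0)=1/\delta$ and $P(z_0)=1$. The difference $z=v-u$ is nonnegative and has mass $m$. Applying \eqref{PS} and \eqref{SE} to $z/m$ we get
\[
P(z)\le\big(\delta E(z)\big)^{\eta/2}.
\]
The proof of the first identity in \eqref{der} does not use the normalization of the mass, and $(u+z)^p\le u^p+z^p$. Therefore
\[
0\le\frac d{dt}E(z)=2n\big(P(v)-P(u)\big)\le2nP(z).
\]
In particular $\delta E(z)\ge1$. As $\eta<2$, it follows that $P(z)\le\delta E(z)$, and then that $\delta E(z(t))\le e^{2n\delta t}$. Now $P(v(t))$ is nondecreasing by \eqref{der}, so
\[
1\le P(v_0)\le P(v(\delta))\le P(u(\delta))+P(z(\delta))\le K\,s(2\delta)^{\eta/2}+e^{2n\delta^2}=1+o(\delta),
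\]
where the last step uses $\eta/\lambda>1$. By \eqref{PS} and \eqref{der},
\[
S(v(\delta))-S_0=o(\delta),\qquad\text{whereas}\qquad E(v(\delta))-E_0\ge2n\delta .
\]
Thus \eqref{gap} fails at $t=\delta$ when $\delta$ is small.

The convergence to zero survives for every admissible $v_0$. Here, and only here, we use the classical theorem that $\|v(t)-\mB_1(t)\|_{L^1}\to0$ as $t\to\infty$, for every probability density $v_0$ and every $p>(1-2/n)_+$ \cite{FK,Va1}. It says that the densities $f_t(x)=s(t)^{n/2}v(\sqrt{s(t)}\,x,t)$ converge to $B_1$ in $L^1$. Fatou's lemma gives $\liminf P(f_t)\ge K$, which by \eqref{PS} means
\[
\liminf_{t\to\infty}\frac{S(v(t))}{s(t)}\ge1 .
\]
On the other hand, \eqref{PS}, \eqref{SE} and \eqref{der} give $dE/dt\le2nKE^{\eta/2}$, so that
\[
E(v(t))^{\lambda/2}\le E_0^{\lambda/2}+s(t)^{\lambda/2}.
\]
Since $S\le E$, we conclude that $E/S\to1$. We summarize these two facts.

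\begin{theorem}\label{th:below}
Let $n\ge3$ and $\bar p<p<1-1/n$. For every probability density $v_0$ with finite second moment and finite R\'enyi entropy, $\mRH_p(v(t))\to0$ as $t\to\infty$. However, there is a smooth, positive and radial datum in this class for which \eqref{dec} fails at some $t>0$.
\end{theorem}

\section{Final remarks}

Theorems \ref{th:nl} and \ref{th:below} decide both assertions of \cite[Theorem 5.1]{CT} for every $p>\bar p$. The condition $p\ge1-1/n$, which is McCann's condition for displacement convexity \cite{McC}, enters the proof only through the numerical inequality \eqref{conv}.

Inequality \eqref{iso} is the isoperimetric inequality of \cite{ST}, written without its explicit constant. Its proof uses nothing about the Barenblatt density beyond the continuity and positivity of its conditional densities, and it gives $E(g)D(f)\ge n^2P(f)^2$ for any such $g$ with the entropy of $f$. With $g=f$ and $T(x)=x$, the same integration by parts is the Cram\'er--Rao inequality $E(f)D(f)\ge n^2P(f)^2$, from which \cite[Section 4]{CT} deduces that the ratio $E/S$ does not increase. Replacing the identity by the triangular map is all it takes to pass from the ratio $E/S$ to the difference $E-S$.

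\begin{thebibliography}{99}

\bibitem{CT} J.A. Carrillo and G. Toscani, R\'enyi entropy and improved equilibration rates to self-similarity for nonlinear diffusion equations. \emph{Nonlinearity} \textbf{27} (2014), 3159--3177. Statements are quoted from arXiv:1403.3128.

\bibitem{CNV} D. Cordero-Erausquin, B. Nazaret and C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo--Nirenberg inequalities. \emph{Adv. Math.} \textbf{182} (2004), 307--332.

\bibitem{CHV} J. Costa, A. Hero and C. Vignat, On solutions to multivariate maximum $\alpha$-entropy problems. \emph{Lecture Notes in Comput. Sci.} \textbf{2683}, Springer, 2003, 211--226.

\bibitem{DD} M. Del Pino and J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions. \emph{J. Math. Pures Appl.} \textbf{81} (2002), 847--875.

\bibitem{DiB} E. DiBenedetto, Continuity of weak solutions to a general porous medium equation. \emph{Indiana Univ. Math. J.} \textbf{32} (1983), 83--118.

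\bibitem{DT1} J. Dolbeault and G. Toscani, Nonlinear diffusions: extremal properties of Barenblatt profiles, best matching and delays. \emph{Nonlinear Anal.} \textbf{138} (2016), 31--43; arXiv:1501.03646.

\bibitem{DT2} J. Dolbeault and G. Toscani, Stability results for logarithmic Sobolev and Gagliardo--Nirenberg inequalities. \emph{Int. Math. Res. Not.} (2016), 473--498; arXiv:1412.0475.

\bibitem{FK} A. Friedman and S. Kamin, The asymptotic behavior of gas in an $n$-dimensional porous medium. \emph{Trans. Amer. Math. Soc.} \textbf{262} (1980), 551--563.

\bibitem{Gr} M. Gromov, Isoperimetric inequalities in Riemannian manifolds. Appendix I in V.D. Milman and G. Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, Lecture Notes in Math. \textbf{1200}, Springer, 1986.

\bibitem{HP} M.A. Herrero and M. Pierre, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$. \emph{Trans. Amer. Math. Soc.} \textbf{291} (1985), 145--158.

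\bibitem{Kn} H. Knothe, Contributions to the theory of convex bodies. \emph{Michigan Math. J.} \textbf{4} (1957), 39--52.

\bibitem{LYZ} E. Lutwak, D. Yang and G. Zhang, Cram\'er--Rao and moment-entropy inequalities for R\'enyi entropy and generalized Fisher information. \emph{IEEE Trans. Inform. Theory} \textbf{51} (2005), 473--478.

\bibitem{McC} R.J. McCann, A convexity principle for interacting gases. \emph{Adv. Math.} \textbf{128} (1997), 153--179.

\bibitem{Ri} O. Rioul, Yet another proof of the entropy power inequality. \emph{IEEE Trans. Inform. Theory} \textbf{63} (2017), 3595--3599; arXiv:1606.05969.

\bibitem{Ro} M. Rosenblatt, Remarks on a multivariate transformation. \emph{Ann. Math. Statist.} \textbf{23} (1952), 470--472.

\bibitem{ST} G. Savar\'e and G. Toscani, The concavity of R\'enyi entropy power. \emph{IEEE Trans. Inform. Theory} \textbf{60} (2014), 2687--2693; arXiv:1208.1035.

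\bibitem{Va1} J.L. V\'azquez, Asymptotic behaviour for the porous medium equation posed in the whole space. \emph{J. Evol. Equ.} \textbf{3} (2003), 67--118.

\bibitem{Va2} J.L. V\'azquez, \emph{Smoothing and Decay Estimates for Nonlinear Diffusion Equations}. Oxford University Press, 2006.

\bibitem{Va3} J.L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}. Oxford University Press, 2007.

\end{thebibliography}

\end{document}
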